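\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\newcommand{\statement}[2]{\begin{equation}\label{#1}\parbox{0.85\textwidth}{#2}\end{equation}}

\title[Random interlacements, amenability and uniqueness]{Random interlacements, amenability and uniqueness in Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
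Teixeira and Tykesson proved that a transient transitive graph is amenable exactly when its interlacement set is connected at every intensity. Using a local form of connectedness, we extend this theorem to all transient graphs of bounded degree. For a nonamenable graph with maximal degree $\Delta$ and spectral radius $\rho$, we show that the connectedness threshold satisfies $u_c\ge(1-\rho)/(\Delta^2\rho(1+\rho))$, and that this bound is asymptotically attained for every value of $\rho$. We also determine $u_c$ up to factors depending only on $\Delta$ and $\rho$: it is comparable to $-\log(1-\pu)$, where $\pu$ is the uniqueness threshold of Bernoulli site percolation. In particular, $u_c<\infty$ if and only if $\pu<1$. The comparison holds because the interlacement set lies stochastically between two nontrivial Bernoulli percolations precisely when the graph is nonamenable. This also answers a question of Benjamini.
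\end{abstract}

\maketitle

\section{Introduction}

Random interlacements were defined by Sznitman \cite{Szn10} on $\Z^d$, $d\ge3$, and by Teixeira \cite{Tei09} on arbitrary transient graphs. The model is a Poisson cloud of doubly infinite random walk trajectories on a graph $G=(V,E)$, with a parameter $u>0$ governing the number of trajectories. The visited vertices form the interlacement set $\I^u$, whose law is determined by
\begin{equation}\label{void}
\PP[\I^u\cap K=\varnothing]=e^{-u\capa(K)},\qquad K\subset V\text{ finite}.
\end{equation}
Throughout the paper, $G$ is connected and transient, with maximal degree $\Delta<\infty$ and spectral radius $\rho$.

On $\Z^d$ the set $\I^u$ is connected for every $u$ \cite{Szn10}. Teixeira and Tykesson \cite{TT13} proved that this property characterizes amenability among transitive graphs. They introduced the threshold
\[
u_c=\inf\{u>0:\I^u\text{ is a.s.\ connected}\},
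\]
and their Theorem 6.3 states that every nonamenable $G$ satisfies
\begin{equation}\label{TTbound}
u_c\ge\frac{1-\rho}{2\Delta^2\rho}.
\end{equation}
They also found that $u_c$ is infinite on the regular tree $\T^d$ and finite on $\T^d\times\Z^{d'}$. Later, Mu and Sapozhnikov \cite{MS23} strengthened the amenable half of the characterization, again for transitive graphs, and Bowen \cite{Bow19} proved an analogue of the nonamenable half for finitary interlacements. We are not aware of an improvement of \eqref{TTbound}, or of a general criterion for $u_c<\infty$. Here we remove the transitivity assumption, find the optimal form of \eqref{TTbound}, and give such a criterion.

Without transitivity the statement has to be localized. Indeed, two copies of $\Z^3$ joined by an edge form an amenable graph on which $\I^u$ is disconnected whenever an endpoint of that edge is vacant. We therefore set
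\[
\zeta(u)=\lim_{r\to\infty}\ \inf_{x\in V}\PP[B(x,r)\text{ meets at least two clusters of }\I^u].
\]
On a quasi-transitive graph the infimum is a minimum over finitely many orbits, so that $\zeta(u)$ is just the probability that $\I^u$ is disconnected. Our first result is that
\statement{res1}{if $G$ is amenable, then $\zeta(u)=0$ for all $u>0$, while if $G$ is nonamenable, then $\zeta(u)=1$ and $\I^u$ has a.s.\ infinitely many clusters for all $u\in(0,u_0)$,}
where
\begin{equation}\label{u0}
u_0=\frac{1-\rho}{\Delta^2\rho(1+\rho)};
\end{equation}
see Theorems \ref{t:amen} and \ref{t:small}. The resulting bound $u_c\ge u_0$ improves \eqref{TTbound} by the factor $2/(1+\rho)$. This is the correct factor, because Theorem \ref{t:sharp} shows that
\statement{res2}{for every $a\in(0,1)$ there are Cayley graphs $G_n$ such that $\rho(G_n)\to a$ and $u_c(G_n)/u_0(G_n)\to1$.}

On a given graph, $u_c$ may be much larger than $u_0$. Its order of magnitude is dictated by Bernoulli site percolation. Let $\pu$ be the infimum of those $p$ for which, at each density in $[p,1]$, there is a.s.\ exactly one infinite cluster. By \cite{HP99,Sch99}, this is the usual uniqueness threshold when $G$ is quasi-transitive. We prove in Corollary \ref{c:order} that
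\statement{res3}{if $G$ is nonamenable, then $c\log\frac1{1-\pu}\le u_c\le c'\log\frac1{1-\pu}$, with $c,c'>0$ depending only on $\Delta$ and $\rho$. In particular, $u_c<\infty$ if and only if $\pu<1$.}
Thus $u_c$ is finite on the Cayley graphs of all one-ended finitely presented nonamenable groups. One might expect one-endedness alone to suffice. It does not, by \eqref{res3} and the recent construction by Huang and Tang \cite{HT26} of one-ended nonamenable Cayley graphs with $\pu=1$.

The main step toward \eqref{res3} is a two-sided comparison. Write $\eta_p$ for the set of open sites in Bernoulli percolation of density $p$, and $\preceq$ for stochastic domination. Theorems \ref{t:lower} and \ref{t:upper} imply that, for each fixed $u>0$,
\statement{res4}{the following are equivalent: (i) $G$ is nonamenable; (ii) $\eta_p\preceq\I^u$ for some $p>0$; (iii) $\I^u\preceq\eta_p$ for some $p<1$.}
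We find the best $p$ in (ii) exactly, and in (iii) we find the best exponential rate of $1-p$ as $u\to\infty$. Whether (i) implies (ii) was asked by Benjamini; see \cite[Remark 7.3]{TT13}. Finally, Theorem \ref{t:simul} excludes the exceptional intensities left open in \cite[Remark 7.6]{TT13}:
\statement{res5}{almost surely, $\I^u$ is connected for all $u>u_c$ simultaneously.}

Let us outline the proofs. The amenable case rests on a capacity inequality valid on every transient graph. It comes from applying the tree counting of Burton and Keane \cite{BK89} to trajectories instead of vertices. For (ii) we follow the idea, used in \cite{TT13} on $\T^d\times\Z^{d'}$, of assigning each trajectory to one of its vertices; the max-flow min-cut theorem supplies an optimal assignment on any graph. For (iii) we use Lupu's coupling with the Gaussian free field \cite{Lup16} and split the field into pieces of finite range. Duminil-Copin, Goswami, Raoufi, Severo and Yadin \cite{DGRSY} used such a splitting to compare connection probabilities with those of Bernoulli percolation. To obtain stochastic domination, we combine it with a variant of the theorem of Liggett, Schonmann and Stacey \cite{LSS97} whose loss is only linear in the size of the dependency neighborhoods.

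There are related results for other models. Liggett and Steif \cite{LS06} showed that void probabilities decide which product measures are dominated by a stationary downward FKG field on $\Z^d$, and Poisson unions of sets are downward FKG \cite{FGS24}. Ray and Spinka \cite{RS23} characterized amenability by domination properties of the Ising plus state and of the infinite clusters of Bernoulli percolation. The theorem of \cite{TT13} was modeled on the nonuniqueness conjecture of Benjamini and Schramm \cite{BS96}. A proof of the bond version of that conjecture is given in the preprint \cite{OAI26}, which we do not use.

Section \ref{s:not} fixes the notation and Section \ref{s:amen} treats amenable graphs. The two dominations are proved in Sections \ref{s:lower} and \ref{s:upper}. Sections \ref{s:disc} and \ref{s:conn} bound $u_c$ from below and from above, and Section \ref{s:sharp} proves \eqref{res2}. The Appendix contains the lemma on finitely dependent sets.

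The letters $c,c'$ stand for positive finite numbers determined by $\Delta$ and $\rho$, not necessarily the same at each occurrence. Any other parameter on which they depend appears as a subscript.

\section{Notation and definitions}\label{s:not}

We write $d_x$ for the degree of $x$, $B(K,r)$ for the set of vertices within distance $r$ of $K$, and $\partial K=B(K,1)\setminus K$. Note that $r<|B(x,r)|\le\Delta^{r+1}$. The graph is amenable if $\kappa_V=\inf|\partial K|/|K|$ vanishes, the infimum being over finite nonempty $K$. The \emph{clusters} of a set of vertices are the components of the subgraph it induces.

Let $P_x$ be the law of the simple random walk $(X_n)$ from $x$, let $p^{(n)}(x,y)=P_x[X_n=y]$, and let $g(x,y)=d_y^{-1}\sum_{n\ge0}p^{(n)}(x,y)$ be the symmetric Green function. Let $\mathsf A$ be the adjacency matrix, $\mathsf D$ the diagonal matrix of degrees, $\mathsf L=\mathsf D-\mathsf A$ and $\mathsf S=\mathsf D^{-1/2}\mathsf A\mathsf D^{-1/2}$. We use standard facts on random walks from \cite{LP16}. The norm of $\mathsf S$ on $\ell^2(V)$ is $\rho$, and $\rho<1$ if and only if $G$ is nonamenable. Hence $\|\mathsf A\|\le\Delta\rho$ and, as quadratic forms,
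\begin{equation}\label{Lbounds}
(1-\rho)\mathsf D\le\mathsf L\le2\Delta\,\mathsf I.
\end{equation}

For finite $K$, the equilibrium measure is $e_K(x)=1_{x\in K}\,d_xP_x[X_n\notin K\text{ for all }n\ge1]$, and its total mass is $\capa(K)$. We have $\capa(\{x\})=1/g(x,x)\le d_x$. The capacity is also the infimum of $\langle f,\mathsf Lf\rangle$ over finitely supported $f$ equal to $1$ on $K$, which gives
\begin{equation}\label{capbounds}
(1-\rho)\sum_{x\in K}d_x\le\capa(K)\le\Delta|\partial K|.
\end{equation}
Set
\[
\gamma_-=\inf_{0<|K|<\infty}\frac{\capa(K)}{|K|},\qquad\gamma_+=\sup_{x\in V}\capa(\{x\}).
\]
Then $1-\rho\le\gamma_-\le\Delta\kappa_V$ and $\gamma_-\le\gamma_+\le\Delta$. In particular, $\gamma_->0$ if and only if $G$ is nonamenable.

Let $W^*$ be the space of doubly infinite transient nearest-neighbor paths modulo time shift, and $W_K^*$ the set of those that visit $K$. We use the same letter for a trajectory and its range. Let $\nu$ be the interlacement measure on $W^*$ constructed in \cite{Szn10,Tei09}. For finite $K$,
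\statement{nuK}{the map which sends $w\in W_K^*$ to its part from the first visit to $K$ onward carries $1_{W_K^*}\nu$ to $P_{e_K}=\sum_xe_K(x)P_x$. In particular, $\nu(W_K^*)=\capa(K)$.}
Take a Poisson process on $W^*\times(0,\infty)$ with intensity $\nu\otimes dv$. The trajectories with label at most $u$ form a Poisson process $\omega=\omega_u$ of intensity $u\nu$, and $\I^u$ is their union. The Mecke formula \cite[Chapter 4]{LP17} states that, for measurable $f\ge0$,
\begin{equation}\label{mecke}
\EE\sum_{\substack{w_1,\dots,w_k\in\omega\\\text{distinct}}}f\Big(w_1,\dots,w_k,\omega-\sum_i\delta_{w_i}\Big)=u^k\int\EE f(w_1,\dots,w_k,\omega)\,d\nu^{\otimes k}.
\end{equation}

For random subsets of $V$, we write $S\preceq S'$ if they can be coupled so that $S\subset S'$. By compactness, it is enough to find such a coupling inside each finite set.

\section{The amenable case}\label{s:amen}

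In this section we work with a finer notion of cluster. An \emph{edge-cluster} of $\omega$ is a component of the graph formed by the edges that its trajectories traverse. Each cluster of $\I^u$ is a union of edge-clusters. For finite $K$ and $w\in W_K^*$, let $k(w,\omega)$ be the number of edge-clusters of $\omega$ that meet both $K$ and $w$. On average this number is at most two, whatever the graph and the intensity.

\begin{lemma}\label{l:two}
For all $u>0$ and finite $K$, we have $\int_{W_K^*}\EE[k(w,\omega)]\,\nu(dw)\le2\capa(K)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the trajectories of $\omega$, two of them being adjacent when they intersect. Its components correspond to the edge-clusters. Let $S$ be the finite set of trajectories that visit $K$. Choose a minimal subgraph $\Phi$ of $\Gamma$ which contains $S$ and connects any two elements of $S$ that are connected in $\Gamma$. Then $\Phi$ is a finite forest, so $\sum_{w\in\Phi}(\deg_\Phi(w)-2)\le0$. By minimality, the vertices of $\Phi$ outside $S$ have degree at least $2$. Hence $\sum_{w\in S}\deg_\Phi(w)\le2|S|$.

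Fix $w\in S$. An edge-cluster counted by $k(w,\omega-\delta_w)$ corresponds to a component of $\Gamma\setminus\{w\}$ which contains a neighbor of $w$ and some $w'\in S$. The path in $\Phi$ from $w'$ to $w$ stays in this component until its last step, so the component contains a $\Phi$-neighbor of $w$. Therefore $k(w,\omega-\delta_w)\le\deg_\Phi(w)$, and
\[
\EE\sum_{w\in S}k(w,\omega-\delta_w)\le2\,\EE|S|=2u\capa(K).
\]
Now apply \eqref{mecke}.
\end{proof}

\begin{theorem}\label{t:amen}
For all $u>0$, $j\ge1$ and finite $K\subset V$,
\begin{equation}\label{twoarm}
\sum_{x,y\in K}p^{(j)}(x,y)\,\PP[x,y\in\I^u\text{ lie in different edge-clusters}]\le2ju\capa(K).
\end{equation}
Consequently, for all $r\ge1$ and finite $\Lambda\subset V$,
\begin{equation}\label{folner}
\sum_{x\in\Lambda}\PP[B(x,r)\text{ meets at least two edge-clusters}]\le c_r\,u\,|\partial\Lambda|.
\end{equation}
In particular, if $G$ is amenable, then $\zeta(u)=0$ for every $u>0$.
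\end{theorem}

\begin{proof}
Parametrize each $w\in W_K^*$ so that it first visits $K$ at time $0$. For $n\ge0$, let $U_n(w,\omega)$ be the set of vertices of $K$ that belong to an edge-cluster of $\omega$ containing none of $w(0),\dots,w(n)$.

Suppose that $x,y\in K\cap\I^u$ lie in different edge-clusters, and choose $w\in\omega$ and $n\ge0$ with $w(n)=x$. The edge-cluster of $y$ is disjoint from $w$ and is unchanged when $w$ is removed, so $y\in U_n(w,\omega-\delta_w)$. By \eqref{mecke}, the left side of \eqref{twoarm} is therefore at most
\[
u\,\EE\int_{W_K^*}\sum_{n\ge0}\ \sum_{y\in U_n(w,\omega)}p^{(j)}(w(n),y)\,\nu(dw)
=u\,\EE\int_{W_K^*}\sum_{n\ge0}1\{w(n+j)\in U_n(w,\omega)\}\,\nu(dw).
\]
The equality follows, for fixed $\omega$, from \eqref{nuK} and the Markov property at time $n$.

If $w(n+j)\in U_n(w,\omega)$, then the first visit of $(w(i))_{i\ge0}$ to some edge-cluster meeting $K$ occurs at a time in $(n,n+j]$. A given edge-cluster can play this role for at most $j$ values of $n$. So the last sum is at most $j\,k(w,\omega)$, and Lemma \ref{l:two} gives \eqref{twoarm}.

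For \eqref{folner}, take $K=B(\Lambda,r)$, so that $\capa(K)\le\Delta^{r+1}|\partial\Lambda|$ by \eqref{capbounds}. A ball in \eqref{folner} that meets two edge-clusters contains vertices $y,z\in K$ from different edge-clusters, at some distance $j\le2r$. Such a pair satisfies $p^{(j)}(y,z)\ge\Delta^{-2r}$ and lies in at most $\Delta^{r+1}$ balls of radius $r$. Summing \eqref{twoarm} over $j\le2r$ proves \eqref{folner}. To obtain the last assertion, divide by $|\Lambda|$ and let $|\partial\Lambda|/|\Lambda|\to0$.
\end{proof}

\section{Domination of Bernoulli percolation}\label{s:lower}

We first share out the trajectories among the vertices they visit.

\begin{lemma}\label{l:alloc}
For each finite $\Lambda\subset V$ there are measurable functions $f_x\ge0$, $x\in\Lambda$, of a one-sided path, such that $\sum_xf_x\le1$, each $f_x$ vanishes on the paths that avoid $x$, and $\int f_x\,dP_{e_\Lambda}=\gamma_-$.
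\end{lemma}

\begin{proof}
For $S\subset\Lambda$, let $\mu(S)$ be the $P_{e_\Lambda}$-measure of the paths whose range meets $\Lambda$ exactly in $S$. By \eqref{nuK}, $\sum_{S:S\cap K\ne\varnothing}\mu(S)=\capa(K)\ge\gamma_-|K|$ for all $K\subset\Lambda$.

Form a directed network with an arc of capacity $\gamma_-$ from the source to each $x\in\Lambda$, an arc of infinite capacity from $x$ to each $S\ni x$, and an arc of capacity $\mu(S)$ from each $S$ to the sink. Consider a cut of finite value, and let $K$ be the set of $x\in\Lambda$ on its source side. Every $S$ meeting $K$ is also on that side, so the value of the cut is at least $\gamma_-|\Lambda\setminus K|+\gamma_-|K|=\gamma_-|\Lambda|$. By the max-flow min-cut theorem, some flow $\phi$ saturates all arcs leaving the source. On paths whose range meets $\Lambda$ exactly in $S$, put $f_x=\phi(x,S)/\mu(S)$ if $x\in S$ and $\mu(S)>0$, and $f_x=0$ otherwise.
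\end{proof}

\begin{theorem}\label{t:lower}
We have $\eta_p\preceq\I^u$ if and only if $p\le1-e^{-u\gamma_-}$.
\end{theorem}

\begin{proof}
By \eqref{void}, domination forces $e^{-u\capa(K)}\le(1-p)^{|K|}$ for all finite $K$, that is, $p\le1-e^{-u\gamma_-}$.

Conversely, fix a finite $\Lambda$. By \eqref{nuK}, $\I^u\cap\Lambda$ is the trace on $\Lambda$ of a Poisson process of paths with intensity $uP_{e_\Lambda}$. Independently assign each path to at most one vertex, choosing $x$ with probability $f_x$. The numbers of paths assigned to the vertices of $\Lambda$ are independent Poisson variables of mean $u\gamma_-$, and a vertex that receives a path belongs to $\I^u$.
\end{proof}

\section{Domination by Bernoulli percolation}\label{s:upper}

\begin{theorem}\label{t:upper}
\textup{(a)} If $G$ is nonamenable, then for every $\eps>0$ there is $c_\eps\in(0,1)$ such that, for all $u>0$,
\[
\I^u\preceq\eta_p\qquad\text{with}\qquad1-p=c_\eps e^{-(1+\eps)\gamma_+u}.
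\]
\textup{(b)} If $G$ is amenable, then $\I^u\preceq\eta_p$ fails for all $u>0$ and $p<1$.
\end{theorem}

The rate $\gamma_+$ in (a) is optimal, since domination at single vertices already requires $1-p\le e^{-\gamma_+u}$.

We need two ingredients. Let $\varphi$ be the Gaussian free field, that is, the centered Gaussian field on $V$ with covariance $g$. If $\sup_xg(x,x)<\infty$, then
\statement{lupu}{for every $u>0$, $\varphi$ and $\I^u$ can be coupled so that $\varphi_x>-\sqrt{2u}$ for all $x\in\I^u$.}
This goes back to Lupu \cite{Lup16} and Sznitman \cite{Szn16}. In the present generality it follows from the identity (Isom) in \cite[Theorem 1.1]{DPR22}, whose hypothesis (Cap) holds when $g$ is bounded on the diagonal. On a nonamenable graph $g(x,x)\le1/\gamma_-$, so \eqref{lupu} applies. The second ingredient is proved in the Appendix.

\begin{lemma}\label{l:dep}
Let $\mathcal G$ be a graph on $V$ with degrees at most $D-1$. Let $\mathcal B\subset V$ be a random set such that $\mathcal B\cap K$ and $\mathcal B\cap K'$ are independent whenever $K,K'$ are finite, disjoint and not joined by an edge of $\mathcal G$. Suppose that $\PP[K\subset\mathcal B]\le s^{|K|}$ for all finite $K$, where $0<18Ds\le1$. Then $\mathcal B\preceq\eta_{18Ds}$.
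\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:upper}(a)]
By \eqref{lupu} and the symmetry of $\varphi$, the set $V\setminus\I^u$ dominates $\{x:\varphi_x\ge\sqrt{2u}\}$. As $\eps$ is arbitrary, it suffices to show that
\begin{equation}\label{goal}
\{x:\varphi_x\ge\sqrt{2u}\}\succeq\eta_q\qquad\text{with }q=c_\eps e^{-(1+\eps)^3\gamma_+u}.
\end{equation}
Put $\mathsf Q=\mathsf I-\mathsf L/(2\Delta)$ and $\theta=1-(1-\rho)/(2\Delta)<1$. By \eqref{Lbounds}, $0\le\mathsf Q\le\theta\,\mathsf I$ as quadratic forms, and $g=\mathsf L^{-1}=(2\Delta)^{-1}\sum_{n\ge0}\mathsf Q^n$. We may thus write $\varphi=\sum_{n\ge0}\varphi^n$, where the $\varphi^n$ are independent centered Gaussian fields with covariances $\mathsf Q^n/(2\Delta)$.

Let $s_n=\exp(-\Delta\theta^{-n/2})$. Choose $n_0$, depending only on $\eps$, $\Delta$ and $\rho$, so that
\begin{equation}\label{n0}
\sum_{n>n_0}18\Delta^{n+1}s_n\le\frac12,\qquad\sum_{n>n_0}\theta^{n/4}\le1,\qquad\sum_{n>n_0}\frac{\theta^n}{2\Delta}\le\frac{\eps}{(1+\eps)\Delta}.
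\end{equation}

\emph{The long-range part.} For $n>n_0$, let $\mathcal B_n=\{x:\varphi^n_x<-\theta^{n/4}\}$. The variance of $\sum_{x\in K}\varphi_x^n$ is at most $\theta^n|K|/(2\Delta)$, so the Gaussian tail bound gives
\[
\PP[K\subset\mathcal B_n]\le\PP\Big[\sum_{x\in K}\varphi^n_x\le-\theta^{n/4}|K|\Big]\le s_n^{|K|}.
\]
The restrictions of $\varphi^n$ to two sets at distance greater than $n$ are independent. By Lemma \ref{l:dep} with $D=\Delta^{n+1}$, the set $\mathcal B_n$ is dominated by Bernoulli percolation of density $18\Delta^{n+1}s_n$. Since the $\mathcal B_n$ are independent, \eqref{n0} yields
\begin{equation}\label{long}
\Big\{x:\sum_{n>n_0}\varphi^n_x\ge-1\Big\}\ \supset\ V\setminus\bigcup_{n>n_0}\mathcal B_n\ \succeq\ \eta_{1/2}.
\end{equation}

\emph{The short-range part.} Let $\psi=\sum_{n\le n_0}\varphi^n$ and $\sigma_x^2=\operatorname{Var}\psi_x$. Since $g(x,x)\ge1/\gamma_+$ and $\gamma_+\le\Delta$, the last inequality in \eqref{n0} gives $\sigma_x^{-2}\le(1+\eps)\gamma_+$.

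We have $\mathsf Q=\mathsf R\mathsf R^{T}$, where the columns of $\mathsf R$ are the vectors $(1_x+1_y)/\sqrt{2\Delta}$ for $\{x,y\}\in E$ and $\sqrt{1-d_x/\Delta}\,1_x$ for $x\in V$. Hence $\mathsf Q^{2i}=\mathsf Q^i(\mathsf Q^i)^T$ and $\mathsf Q^{2i+1}=(\mathsf Q^i\mathsf R)(\mathsf Q^i\mathsf R)^T$, and all these factors have nonnegative entries. We can therefore realize $\psi$ as
\[
\psi_x=\sum_ja(x,j)Z_j,\qquad a(x,j)\ge0,\qquad\sum_ja(x,j)^2=\sigma_x^2,
\]
with countably many independent standard normal variables $Z_j$. Each row and each column of $a$ has at most $D_0$ nonzero entries, where $D_0$ depends only on $n_0$ and $\Delta$.

Write each $Z_j$ as the maximum of $D_0$ independent variables with distribution function $\PP[Z_j\le\cdot\,]^{1/D_0}$. Each of these exceeds a given $z\ge0$ with probability at least $\PP[Z_j>z]/D_0\ge c_\eps e^{-(1+\eps)z^2/2}$. To every $x$ with $a(x,j)>0$ allot a different one of these variables, and call it $Z_{j,x}$. With $t=\sqrt{2u}+1$, consider the events
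\[
E_x=\{Z_{j,x}\ge t\,a(x,j)/\sigma_x^2\text{ for all }j\text{ with }a(x,j)>0\}.
\]
They are independent, and $\psi_x\ge t$ on $E_x$. Using $t^2/2\le(1+\eps)u+(1+1/\eps)/2$, we get
\[
\PP[E_x]\ge c_\eps\exp\Big(-\frac{(1+\eps)t^2}{2\sigma_x^2}\Big)\ge c'_\eps e^{-(1+\eps)^3\gamma_+u}.
\]
As $\psi$ is independent of the fields in \eqref{long}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}(b)]
Suppose first that $\sup_xg(x,x)=\infty$. The function $g(\cdot,y)$ changes by at most $1$ along an edge, since this change is the current through the edge in the unit current flow from $y$ to infinity. Take $x$ with $R=g(x,x)$ large, and let $K$ be a self-avoiding path from $x$ with $r=\lfloor R^{1/3}\rfloor$ vertices. For $y\in K$ we have $g(y,y)\ge g(x,y)\ge R-r$, so the walk from $x$ misses $y$ with probability $1-g(x,y)/g(y,y)\le r/(R-r)$. For large $R$, it therefore covers $K$ with probability at least $1/2$. By \eqref{nuK}, $\PP[K\subset\I^u]\ge1-e^{-u/(2R)}$. This exceeds $p^r$ for large $R$, which rules out domination.

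Suppose now that $\inf_x\capa(\{x\})>0$, and fix $p'\in(p,1)$. Choose $v>u$ with $\PP[x\notin\I^v]\le(1-p')/2$ for all $x$. By Markov's inequality, $\PP[|\I^v\cap K|\ge p'|K|]\ge1/2$ for every finite $K$. On $W_K^*$, the law of $\omega_v$ has density $e^{-(v-u)\capa(K)}(v/u)^{\omega(W_K^*)}$ with respect to that of $\omega_u$. The second moment of this density is $e^{(v-u)^2\capa(K)/u}$, so the Cauchy--Schwarz inequality gives
\[
\PP[|\I^u\cap K|\ge p'|K|]\ge\tfrac14e^{-(v-u)^2\capa(K)/u}.
\]
Along a sequence with $|\partial K|/|K|\to0$, the right side is $e^{-o(|K|)}$ by \eqref{capbounds}. For $\eta_p$, the corresponding probability is exponentially small in $|K|$.
\end{proof}

\section{The disconnected phase}\label{s:disc}

In this section $G$ is nonamenable. We give two lower bounds on $u_c$, one in terms of $\rho$ and one in terms of $\pu$.

\subsection{Small intensities}
As in \cite{TT13} and \cite[Theorem 4]{BS96}, we use a first moment estimate governed by the spectral radius. In place of a branching random walk, we count chains of trajectories directly and bound an operator norm, as is done for Bernoulli percolation in \cite{Hut19}.

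\begin{theorem}\label{t:small}
Let $0<u<u_0$, with $u_0$ as in \eqref{u0}. For all $n\ge1$ and finite nonempty $K$,
\begin{equation}\label{many}
\PP[K\text{ meets at most }n\text{ clusters of }\I^u]\le c_u\,n/|K|.
\end{equation}
Hence $\zeta(u)=1$ and $\I^u$ has a.s.\ infinitely many clusters. In particular, $u_c\ge u_0$.
\end{theorem}

\begin{proof}
Let $\mathsf M(x,y)=\nu(W^*_{\{x\}}\cap W^*_{\{y\}})$, so that $\mathsf M(x,x)\le d_x$. A trajectory through two distinct vertices visits one of them after its first visit to the other. By \eqref{nuK} and reversibility, $\mathsf M(x,y)\le2d_x\sum_{i\ge1}p^{(i)}(x,y)$ for $x\ne y$. Thus $\mathsf M$ is bounded entrywise by $\mathsf D^{1/2}(\mathsf I+2\sum_{i\ge1}\mathsf S^i)\mathsf D^{1/2}$, and
\[
\|\mathsf M\|\le\Delta\frac{1+\rho}{1-\rho},\qquad\|\mathsf A\mathsf M\|\le\frac1{u_0}.
\]

Let $\tau(x,y)$ be the probability that $x$ and $y$ lie in a common cluster of $\I^u$. On this event there are distinct $w_1,\dots,w_k\in\omega$ such that $x\in w_1$, $y\in w_k$, and for each $i<k$ some vertex of $w_i$ is adjacent to some vertex of $w_{i+1}$. Summing over these vertices and using \eqref{mecke}, we obtain
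\[
\tau(x,y)\le\sum_{k\ge1}u^k\big(\mathsf M(\mathsf A\mathsf M)^{k-1}\big)(x,y).
\]
The series converges in norm, so $\sum_{x,y\in K}\tau(x,y)\le c_u|K|$.

Let $p=1-e^{-u(1-\rho)}$. By Theorem \ref{t:lower} and Chebyshev's inequality, $|\I^u\cap K|\ge p|K|/2$ except with probability at most $4/(p|K|)$. If in addition $K$ meets at most $n$ clusters, then at least $p^2|K|^2/(4n)$ ordered pairs of vertices of $K$ lie in a common cluster. Markov's inequality now gives \eqref{many}. The other assertions follow by taking large balls for $K$.
\end{proof}

\subsection{A lower bound in terms of $\pu$}
The next proof ends with a sprinkling argument in the manner of H\"aggstr\"om and Peres \cite{HP99}.

\begin{proposition}\label{p:transfer}
If $\I^u$ is a.s.\ connected and $\I^u\preceq\eta_p$, then $\pu\le p$.
\end{proposition}

\begin{proof}
Couple the sets so that $\I^u\subset\eta_p$, and let $\mathcal C$ be the cluster of $\eta_p$ that contains $\I^u$. Fix $\eps\in(0,1]$ and let $\eta'$ be the union of $\eta_p$ with an independent copy of $\eta_\eps$. It suffices to show that a.s.\ every infinite cluster of $\eta'$ contains $\mathcal C$.

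Choose $R$ with $\Delta\exp(-u\gamma_-(1+\kappa_V)^R)<1$. At most $\Delta^n$ self-avoiding paths with $n$ vertices start from a given vertex, and the $R$-neighborhood of each has at least $(1+\kappa_V)^Rn$ vertices. By \eqref{void} and a union bound, a.s.\ every infinite self-avoiding path in $G$ meets $B(\I^u,R)$. Since this also applies to the tails of such a path, every infinite cluster of $\eta'$ has infinitely many vertices in $B(\mathcal C,R)$.

We use the following observation. Suppose that sites are open independently, each with probability at least $\eps$, and let $S\subset V$ be deterministic. Then a.s.\ every open cluster with infinitely many vertices in $B(S,1)$ has infinitely many vertices in $S$. Indeed, a breadth-first exploration of such a cluster examines infinitely many sites of $S$. Each is open with conditional probability at least $\eps$, so the conditional Borel--Cantelli lemma applies.

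Now fix $x\in V$ and condition on the cluster $C$ of $x$ in $\eta_p$, on the event that $x\in\eta_p$. The sites then belong to $\eta'$ independently, with probability $1$ on $C$, $\eps$ on $\partial C$, and at least $\eps$ elsewhere. Apply the observation to $S=B(C,j)$ for $j=R-1,\dots,0$. It shows that a.s.\ every cluster of $\eta'$ with infinitely many vertices in $B(C,R)$ meets $C$, and so contains $C$. This holds a.s.\ for all $x$ at once, hence for $C=\mathcal C$.
\end{proof}

\begin{theorem}\label{t:lowerpu}
For every $\eps>0$, we have $\log\frac1{1-\pu}\le(1+\eps)\gamma_+u_c+c_\eps$. In particular, $u_c=\infty$ if $\pu=1$.
\end{theorem}

\begin{proof}
If $\I^u$ is a.s.\ connected, then Theorem \ref{t:upper}(a) and Proposition \ref{p:transfer} give $1-\pu\ge c_\eps e^{-(1+\eps)\gamma_+u}$. Take logarithms, and then the infimum over such $u$.
\end{proof}

\section{The connected phase}\label{s:conn}

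\subsection{Finiteness of $u_c$}
Say that a random subset of $V$ \emph{links large balls} if
\[
\lim_{R\to\infty}\ \inf_{x,y\in V}\PP[\text{one of its clusters meets both }B(x,R)\text{ and }B(y,R)]=1.
\]
Schonmann \cite{Sch99} used this condition to characterize $\pu$. It passes to stochastically larger sets.

\begin{lemma}\label{l:balls}
If $\I^u$ links large balls, then it is a.s.\ connected.
\end{lemma}

\begin{proof}
From any vertex, the walk covers the ball of radius $R$ around that vertex within $2\Delta^{R+1}$ steps with probability at least $\Delta^{-2\Delta^{R+1}}$. By the Markov property and \eqref{nuK}, $\nu$-almost every trajectory contains balls of every radius. For two fixed trajectories $w,w'$ with this property, the hypothesis implies that a.s.\ some cluster of $\I^u$ meets both. Then $w$ and $w'$ lie in one cluster of $\I^u\cup w\cup w'$. By \eqref{mecke} with $k=2$, a.s.\ any two trajectories of $\omega$ lie in one cluster.
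\end{proof}

\begin{theorem}\label{t:upperpu}
If $G$ is nonamenable, then
\[
u_c\le\frac1{\gamma_-}\max\Big\{\log\frac1{1-\pu},\ \log\Big(1+\frac1{\kappa_V}\Big)\Big\}.
\]
If $G$ is also quasi-transitive, the second term in the maximum can be omitted.
\end{theorem}

\begin{proof}
Let $u$ exceed the claimed bound and put $p=1-e^{-u\gamma_-}$. By Theorem \ref{t:lower} and Lemma \ref{l:balls}, it suffices to show that $\eta_p$ links large balls. Since $p>\pu$, there is a unique infinite cluster, and we only need
\begin{equation}\label{uniform}
\lim_{R\to\infty}\ \inf_{x\in V}\PP[B(x,R)\text{ meets an infinite cluster of }\eta_p]=1.
\end{equation}
This is immediate when there are finitely many orbits.

In the general case $p>1/(1+\kappa_V)$, and we use the exploration of \cite[Theorem 2]{BS96}. Start with $S=B(x,R-1)$. Repeatedly examine a new site of $\partial S$, and add it to $S$ if it is open. If this never stops, then $B(x,R)$ meets an infinite cluster. If it stops after $n$ sites, of which $j$ are open, then $n-j=|\partial S|\ge\kappa_V(R+j)$. Thus $n\ge\kappa_VR$ and $j\le n/(1+\kappa_V)$. The successive outcomes are independent Bernoulli$(p)$ variables, so the strong law of large numbers gives \eqref{uniform}.
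\end{proof}

\begin{corollary}\label{c:order}
If $G$ is nonamenable, then
\[
c\log\frac1{1-\pu}\le u_c\le c'\log\frac1{1-\pu}.
\]
A transient quasi-transitive graph therefore has $u_c=0$ if it is amenable, $0<u_c<\infty$ if it is nonamenable with $\pu<1$, and $u_c=\infty$ otherwise.
\end{corollary}

\begin{proof}
For the lower bound, take $\eps=1$ in Theorem \ref{t:lowerpu}, and absorb the additive constant using $u_c\ge u_0$. For the upper bound, use Theorem \ref{t:upperpu} with $\gamma_-\ge1-\rho$, $\kappa_V\ge(1-\rho)/\Delta$ and the path counting bound $\pu\ge1/\Delta$. The amenable case is covered by Theorem \ref{t:amen}.
\end{proof}

\begin{remark}
On quasi-transitive graphs, the condition $\pu<1$ is the same for site and bond percolation and is invariant under quasi-isometries; see \cite{LS99} and \cite[Section 2]{HT26}. So the three cases in Corollary \ref{c:order} are quasi-isometry invariant. Among nonamenable Cayley graphs, $u_c$ is finite for one-ended finitely presented groups, by \cite{BB99}, and for Kazhdan groups, by \cite{LS99}. It is infinite for groups with infinitely many ends, by \cite{HPS99}, and also for the one-ended group of \cite[Theorem 1.3]{HT26}, which has $\pu=1$.
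\end{remark}

\subsection{Absence of exceptional intensities}
Under a uniform transience assumption, \cite[Corollary 7.5]{TT13} gives connectedness at each fixed $u>u_c$. The next statement is the analogue of the simultaneous uniqueness theorem of \cite{HPS99}, and needs no such assumption.

\begin{theorem}\label{t:simul}
Almost surely, $\I^v$ is connected for all $v>u_c$.
\end{theorem}

\begin{proof}
Suppose that $\I^u$ is a.s.\ connected. By \eqref{mecke}, for every $k$ and $\nu^{\otimes k}$-almost all $(w_1,\dots,w_k)$, the set $\I^u\cup w_1\cup\dots\cup w_k$ is a.s.\ connected. The trajectories with labels above $u$ form a Poisson process independent of $\I^u$. By the Mecke formula for that process, a.s.\ the union of $\I^u$ with any finite number of them is connected. On this event, $\I^v$ is connected for every $v\ge u$. Now let $u$ tend to $u_c$ along a sequence of such levels.
\end{proof}

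We do not determine for which graphs with $0<u_c<\infty$ the set $\I^{u_c}$ is connected.

\section{Optimality of the bound $u_c\ge u_0$}\label{s:sharp}

\begin{theorem}\label{t:sharp}
For every $a\in(0,1)$ there are Cayley graphs $G_n$ such that
\[
\rho(G_n)\to a\qquad\text{and}\qquad\Delta(G_n)^2\,u_c(G_n)\to\frac{1-a}{a(1+a)}.
\]
\end{theorem}

The graphs are Cartesian products $F\times H$, with $F$ a large finite expander. Slightly above $u_0$, the interlacement set has a giant cluster in most copies of $F$, and these clusters join up.

\begin{proof}
Fix $t>(1-a)/(a(1+a))$ and $\eps>0$. In view of Theorem \ref{t:small}, it suffices to find a Cayley graph $G$ with $|\rho(G)-a|<\eps$ and $\Delta^2u_c\le(1+2\eps)t$. Since $\sum_{j\ge1}j^2a^{j-1}=(1+a)/(1-a)^3$, we can fix $\ell$ with
\begin{equation}\label{super}
ta(1-a)^2\sum_{j=1}^{\ell}j^2a^{j-1}>1.
\end{equation}

Let $m-1$ be a large prime congruent to $1$ modulo $4$. By \cite{LPS88}, there are $\iota>0$ and connected finite $m$-regular Cayley graphs $F$ of arbitrarily large girth in which $|\partial S|\ge\iota|S|$ whenever $|S|\le|F|/2$. Let $k=\lfloor m(1-a)/a\rfloor$ and $H=\T^{k-2}\times\Z$. This is a $k$-regular Cayley graph with $k\rho(H)=2\sqrt{k-3}+2$. It satisfies $\pu(H)<1$; see \cite{GN90} and, for site percolation, the proof of \cite[Proposition 7.2]{TT13}. Put
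\[
G=F\times H,\qquad\Delta=m+k,\qquad b=m/\Delta,\qquad u=t/\Delta^2,\qquad\beta=u\gamma_-(H).
\]
The spectral radius $\rho(G)=(m+k\rho(H))/\Delta$ does not depend on the choice of $F$. By \eqref{capbounds}, $k(1-\rho(H))\le\gamma_-(H)\le k$. Therefore
\begin{equation}\label{limits}
\rho(G)\to a,\qquad b\to a,\qquad\beta m\to ta(1-a)\qquad\text{as }m\to\infty.
\end{equation}

\emph{Step 1: independent fibers.} Consider the Poisson process of finite directed nearest-neighbor paths in $F$ in which each path with $j-1$ steps, $j\ge1$, has intensity
\begin{equation}\label{intensity}
\beta(1-b)(b/m)^{j-1}.
\end{equation}
Let $J\subset F$ be the union of these paths, and let $(J_h)_{h\in H}$ be independent copies of $J$. We claim that $\I^u\succeq\bigcup_hJ_h\times\{h\}$.

The walk on $G$ is built from three independent objects: a walk on $F$, a walk on $H$, and a sequence of coins which select the $F$-coordinate with probability $b$ at each step. For finite $\Lambda\subset H$, it follows that $e_{F\times\Lambda}(x,h)=e_\Lambda(h)$, the latter computed in $H$. Hence, under $P_{e_{F\times\Lambda}}$, the $H$-walk is governed by $|F|P_{e_\Lambda}$, and the $F$-walk is an independent walk with uniform starting point.

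Use Lemma \ref{l:alloc} in $H$ to assign each trajectory entering $F\times\Lambda$ to at most one $h\in\Lambda$, on the basis of its $H$-walk only. The trajectories assigned to different $h$ form independent Poisson processes, each of total mass $\beta|F|$. Of a trajectory assigned to $h$, keep only its first sojourn in $F\times\{h\}$. Given the $H$-walk and the assignment, this sojourn starts at a uniform point, by stationarity of the $F$-walk, and continues at each step with probability $b$. This gives the intensities \eqref{intensity} and proves the claim.

Let $q=1-e^{-\eps u(1-\rho(G))}$. Applying Theorem \ref{t:lower} to two further independent interlacements of intensity $\eps u$, we get
\begin{equation}\label{fibers}
\I^{(1+2\eps)u}\ \succeq\ \bigcup_{h\in H}(J_h\cup\xi_h\cup\xi_h')\times\{h\},
\end{equation}
where the $\xi_h,\xi'_h$ are Bernoulli$(q)$ subsets of $F$ and all the sets $J_h,\xi_h,\xi'_h$ are independent.

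\emph{Step 2: a branching process.} On the rooted tree in which every vertex has $m-1$ children, consider the Poisson process of directed self-avoiding paths with $j\le\ell$ vertices and intensities \eqref{intensity}. The \emph{top} of a path is its vertex closest to the root. Between $j(m-2)^{j-1}$ and $jm^{j-1}$ such paths with $j$ vertices have a given top $v$. So the total intensity of paths with top $v$ is at most $\beta/(1-b)\le t/\Delta$.

If exactly one path of the process has top $v$, define the offspring of $v$ to be the vertices outside the path whose parent is on it. Otherwise, $v$ has no offspring. A path with $j$ vertices yields at least $j(m-2)$ offspring, and their subtrees are disjoint. Starting from the root, we obtain a Galton--Watson process with mean at least
\[
e^{-t/\Delta}\beta(1-b)(m-2)\sum_{j=1}^{\ell}j^2\big(b(1-2/m)\big)^{j-1}.
\]
By \eqref{super} and \eqref{limits}, we can fix $m$ so large that this exceeds $1$ and $|\rho(G)-a|<\eps$. Denote the survival probability by $6\alpha>0$. From now on only $F$ varies, and ``with high probability'' refers to the limit in which its girth tends to infinity.

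Fix $s\ge1$. If generation $s$ is nonempty, the root lies in a connected union of paths with at least $s$ vertices in total. This event has probability at least $6\alpha$ and depends only on the paths within distance $s\ell$ of the root. When the girth exceeds $2s\ell+2$, we can copy it around each vertex of $F$, and copies at distance greater than $2s\ell$ are independent. By Chebyshev's inequality,
\statement{large}{with high probability, at least $3\alpha|F|$ vertices lie in clusters of $J$ of size at least $s$.}

\emph{Step 3: giant clusters.} We use the sprinkling argument of Alon, Benjamini and Stacey \cite{ABS04}. There is $\lambda>0$, independent of $F$, such that
\statement{bridge}{if $S,S'\subset F$ have at least $\alpha|F|$ vertices each, then a Bernoulli$(q)$ subset of $F$ contains a path from $S$ to $S'$ with probability at least $1-e^{-\lambda|F|}$.}
To see this, let $Z$ meet every path from $S$ to $S'$, and suppose that $|Z|<\alpha|F|/2$. The components of $F\setminus Z$ meeting $S$, and those meeting $S'$, form two disjoint sets of size at least $\alpha|F|/2$ with boundaries in $Z$. One of them has at most $|F|/2$ vertices, so $|Z|\ge\iota\alpha|F|/2$. By Menger's theorem, there are thus at least $\alpha'|F|$ disjoint paths from $S$ to $S'$, where $\alpha'=\min(1,\iota)\alpha/2$. At least $\alpha'|F|/2$ of them have at most $2/\alpha'$ vertices. This gives \eqref{bridge} with $\lambda=\alpha'q^{2/\alpha'}/2$.

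Choose $s>(\log2)/\lambda$ and condition on $J_h$. Its clusters of size at least $s$ can be split into two groups in at most $2^{|F|/s}$ ways. By \eqref{bridge}, with high probability $\xi_h$ joins the two groups in every splitting where both contain at least $\alpha|F|$ vertices. On this event and that of \eqref{large}, the set $J_h\cup\xi_h$ has a cluster with at least $\alpha|F|$ vertices. Otherwise we could collect clusters of $J_h\cup\xi_h$ one at a time until they contained between $\alpha|F|$ and $2\alpha|F|$ of the vertices counted in \eqref{large}, and this would produce such a splitting whose groups are not joined.

\emph{Step 4: joining the fibers.} Call $h\in H$ \emph{good} if $J_h\cup\xi_h$ has a cluster with at least $\alpha|F|$ vertices, and let $C_h\subset F$ be one such cluster, chosen by a fixed rule. Call a good $h$ \emph{excellent} if, for every good neighbor $h'$, the set $\xi'_h$ contains a path from $C_h$ to $C_{h'}$.

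The sites of $H$ are good independently, each with high probability. Given all the $J_h$ and $\xi_h$, the good sites are excellent independently, each with probability at least $1-ke^{-\lambda|F|}$. So we can fix $F$ such that the excellent sites dominate Bernoulli percolation on $H$ of some density above $\pu(H)$. Since $H$ is transitive, they link large balls of $H$.

If $h,h'$ are adjacent and excellent, then $C_h\times\{h\}$ and $C_{h'}\times\{h'\}$ lie in one cluster of the right side of \eqref{fibers}. As $F$ has finite diameter, that set links large balls of $G$. Lemma \ref{l:balls} now gives $u_c(G)\le(1+2\eps)u$, as required.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:dep}}

As in \cite{LSS97}, we add independent noise to $\mathcal B$ and bound conditional probabilities. The bound comes from the standard induction on ratios of polymer partition functions; see \cite{SS05}.

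Put $\delta=12Ds\le2/3$, and fix real numbers $(z_x)_{x\in V}$ with $|z_x|\le1/\delta$. For finite $\Lambda$, let
\[
Z(\Lambda)=\EE\prod_{x\in\Lambda}(1+z_x1_{x\in\mathcal B})=\sum_{K\subset\Lambda}\pi(K),\qquad\text{where }\pi(K)=\PP[K\subset\mathcal B]\prod_{x\in K}z_x.
\]
Note that $|\pi(K)|\le(12D)^{-|K|}$. We show by induction on $|\Lambda|$ that
\begin{equation}\label{ratio}
Z(\Lambda)>0\qquad\text{and}\qquad\Big|\frac{Z(\Lambda\cup\{x\})}{Z(\Lambda)}-1\Big|\le\frac1{2D}\quad\text{for all }x\notin\Lambda.
\end{equation}
Assume \eqref{ratio} for all smaller sets. Since $Z(\varnothing)=1$, adding one vertex at a time gives $Z(\Lambda)>0$ and
\[
0<Z(\Lambda')\le\Big(1-\frac1{2D}\Big)^{-|\Lambda\setminus\Lambda'|}Z(\Lambda)\qquad\text{for }\Lambda'\subset\Lambda.
\]
Let $\overline K$ be the union of $K$ with its $\mathcal G$-neighbors. As $|\overline K|\le D|K|$ and $(1-1/(2D))^D\ge1/2$, we get $Z(\Lambda\setminus\overline K)\le2^{|K|}Z(\Lambda)$.

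Sort the subsets of $\Lambda\cup\{x\}$ containing $x$ by the $\mathcal G$-component $K$ of $x$ in them. The independence assumption gives
\[
Z(\Lambda\cup\{x\})-Z(\Lambda)=\sum_{\substack{x\in K\subset\Lambda\cup\{x\}\\K\text{ connected in }\mathcal G}}\pi(K)\,Z(\Lambda\setminus\overline K).
\]
At most $(4D)^{n-1}$ connected sets of size $n$ contain $x$. Indeed, a spanning tree of such a set is specified by one of at most $4^{n-1}$ rooted plane trees, together with a choice of neighbor for each edge. The absolute value in \eqref{ratio} is therefore at most $\sum_{n\ge1}(4D)^{n-1}(6D)^{-n}=1/(2D)$. This completes the induction.

Let $Y$ be the union of $\mathcal B$ with an independent copy of $\eta_\delta$. Given a finite $\Lambda$, a set $S\subset\Lambda$ and a vertex $x\notin\Lambda$, choose $z_y=1/\delta-1$ for $y\in S\cup\{x\}$ and $z_y=-1$ otherwise. Conditioning on $\mathcal B$ shows that
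\begin{align*}
\PP[Y\cap\Lambda=S]&=\delta^{|S|}(1-\delta)^{|\Lambda\setminus S|}Z(\Lambda),\\
\PP[Y\cap\Lambda=S,\ x\in Y]&=\delta^{|S|+1}(1-\delta)^{|\Lambda\setminus S|}Z(\Lambda\cup\{x\}).
\end{align*}
By \eqref{ratio}, $\PP[x\in Y\mid Y\cap\Lambda=S]\le3\delta/2=18Ds$. Sampling the sites of $Y$ one at a time, we conclude that $\mathcal B\subset Y\preceq\eta_{18Ds}$. \qed

\end{document}
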